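\documentclass[a4paper]{article}
\usepackage[a4paper,left=2.5cm,bottom=2cm,right=2.5cm,top=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}

\begin{document}
\title{A short proof of the asymptotic expansion of the truncated quadratic variation in jump diffusion processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amorino and Gloter obtained an asymptotic expansion of the smoothly truncated quadratic variation of an It\^o semimartingale with locally $\alpha$-stable jumps. It identifies the bias caused by the jumps for every $\alpha\in(0,2)$ and every threshold $n^{-\beta}$, $\beta\in(0,\frac12)$. Their proof relies on Malliavin calculus and on the tail expansion of stable densities. We derive the expansion from It\^o's formula, applied to the difference between a truncated squared increment and the squared increment of the continuous part. The argument gives the remainder $\OP(n^{-\beta(4-\alpha)/2}+n^{-(1-\alpha\beta)})$, which implies both of their error bounds. It also corrects a normalising constant in the bias.
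\end{abstract}

\section{Introduction}
This paper concerns the estimation of the integrated volatility of a process
$$X_t=X_0+\int_0^t b_s\,ds+\int_0^t a_s\,dW_s+\int_0^t\!\int_{\R}\gamma(X_{s-})\,z\,\tilde\mu(ds,dz)$$
from its values at the times $t_i=i/n$, $0\le i\le n$. Here $W$ is a Brownian motion, and $\tilde\mu$ is a compensated Poisson measure whose L\'evy density behaves like $|z|^{-1-\alpha}$ near the origin. The target is $IV:=\int_0^1a_s^2f(X_s)\,ds$, for a given weight $f$.

We first recall what is known for $f\equiv1$. Without jumps, the sum of the squares of the increments $\Delta X_i:=X_{t_{i+1}}-X_{t_i}$ estimates $IV$ at the rate $\sqrt n$. With jumps, one can use multipower variations \cite{BSW}, empirical characteristic functions \cite{JT}, or Mancini's method \cite{M09}, which discards the increments larger than $n^{-\beta}$. The last estimator keeps the rate $\sqrt n$ when $\frac1{2(2-\alpha)}<\beta<\frac12$ \cite{J}. For stable jumps with $\alpha\ge1$, its error has the larger order $n^{-\beta(2-\alpha)}$ \cite{M11}.

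Amorino and Gloter \cite{AG} studied the version with a smooth cutoff $\varphi$,
\begin{equation}\label{Qn}
Q_n:=\sum_{i=0}^{n-1}f(X_{t_i})\,(\Delta X_i)^2\,\varphi(n^{\beta}\Delta X_i).
\end{equation}
Their main result \cite[Theorems 2 and 3]{AG} is the expansion
\begin{equation}\label{intro}
Q_n-IV=\frac{Z_n}{\sqrt n}+n^{-\beta(2-\alpha)}\int_\R\varphi(w)|w|^{1-\alpha}dw\int_0^1|\gamma(X_s)|^\alpha f(X_s)\,ds+\oP(n^{-\beta(2-\alpha)}),
\end{equation}
where $Z_n$ is asymptotically mixed normal, together with a version that has a finer remainder when $\beta>\frac1{4-\alpha}$. (The constant in front of the bias and the regularity of $f$ are discussed at the end of Section \ref{S:main}.) They expand the square of the increment into Brownian, jump and cross terms, freeze $\gamma$, and remove the Brownian part from the cutoff. They then compare the jump part with a stable variable by Malliavin calculus, and expand the stable density. Later, Boniece, Figueroa-L\'opez and Han \cite{BFH} obtained a second bias term and efficient estimators for the sharp cutoff, by a change of measure and Fourier methods. They allow asymmetric jumps, but assume $\alpha<\frac85$, a narrower range of thresholds, and a volatility independent of the driving L\'evy process.

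We give a proof of \eqref{intro}, and of its finer version, in which the square is never expanded. Put $\psi(x):=x^2\varphi(x)$ and $u:=n^{-\beta}$, and let $X^c$ be the continuous part of $X$. We apply It\^o's formula to
$$u^2\psi(\Delta X_i/u)-(\Delta X_i^c)^2 .$$
Since $\psi(x)=x^2$ near $0$, the drift terms and the Brownian terms cancel, up to errors controlled by a single random variable. The jump term is, to first order, a multiple of the fractional Laplacian of $\psi$ at the origin, and this is the bias in \eqref{intro}. We never need to approximate the law of an increment.

Expanding moments of smoothly truncated increments through the generator is not a new idea. The closest work is that of Mies, who does so for L\'evy processes in \cite{Mies1}, and for Markov jump diffusions with $C^2$ coefficients in \cite[Section 2]{Mies2}, where the generator is applied twice. In our model $a$ and $b$ are not functions of the state and $\gamma$ is only Lipschitz, so the generator cannot be iterated. Subtracting $(\Delta X_i^c)^2$ makes one application enough. Apart from standard stochastic calculus, the only result we quote is Jacod's stable central limit theorem for martingale arrays. It is also used in \cite{AG}, and we apply it only to Brownian increments.

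Section \ref{S:model} lists the assumptions and Section \ref{S:main} states the results. Section \ref{S:prelim} contains the estimate on one increment, from which the results are deduced in Section \ref{S:proof}. The Appendix covers discontinuous weights $f$. It also recovers the intermediate decomposition \cite[Theorem 1]{AG}, which our proof does not use.

\section{Model, assumptions}\label{S:model}
We work on a space $(\Omega,\F,(\F_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions and, as in \cite{AG}, normalise the time horizon to $1$. The process and its volatility satisfy
\begin{align}
X_t&=X_0+X_t^c+\int_0^t\!\int_\R\gamma(X_{s-})\,z\,\tilde\mu(ds,dz),\qquad X^c_t:=\int_0^tb_s\,ds+\int_0^ta_s\,dW_s,\label{model}\\
a_t&=a_0+\int_0^t\tilde b_s\,ds+\int_0^t\tilde a_s\,dW_s+\int_0^t\hat a_s\,d\hat W_s+\int_0^t\!\int_\R\tilde\gamma_s z\,\tilde\mu(ds,dz)+\int_0^t\!\int_\R\hat\gamma_s z\,\tilde\mu_2(ds,dz).\label{vol}
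\end{align}

\subsection{Assumptions}
The following hypotheses are those of \cite{AG}.

\medskip\noindent\textbf{A1}: $W,\hat W$ are $(\F_t)$-Brownian motions. The measures $\mu,\mu_2$ are $(\F_t)$-Poisson measures with intensities $F(dz)dt$ and $F_2(dz)dt$, and $\tilde\mu,\tilde\mu_2$ are their compensated versions. These four objects, $X_0$ and $a_0$ are independent, and \eqref{model} has a solution $X$.

\medskip\noindent\textbf{A2}: The function $\gamma$ is Lipschitz. The coefficients $b,\tilde a$ (c\`adl\`ag adapted), $\tilde b,\hat a$ (progressive) and $\tilde\gamma,\hat\gamma$ (predictable) are bounded. For $s\le t$ we have $\E[|b_t-b_s|^2|\F_s]\le K_s(t-s)$, where $K_s$ has moments of all orders.

\medskip\noindent\textbf{A3}: $X_0$ and $a_0$ have moments of all orders, and $\int_{|z|>1}|z|^q(F+F_2)(dz)<\infty$ for every $q>0$.

\medskip\noindent\textbf{A4 (Jumps)}: We have $0<\inf|\gamma|\le\sup|\gamma|<\infty$. The measure $F_2$ has a density and a finite second moment. For some $\alpha\in(0,2)$,
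$$F(dz)=\bar g(z)\,|z|^{-1-\alpha}dz,$$
where $\bar g\ge0$ is even, bounded and continuous, and $\bar g(0)=1$. On a punctured neighbourhood of $0$, $\bar g$ is $C^1$ and $\bar g'/\bar g$ is bounded.

\medskip
The letter $c$ denotes constants that do not depend on $n$, on $i$ or on the time variables. The assumptions imply that $|\gamma|^\alpha$ is Lipschitz, that $\int|z|^q(F+F_2)(dz)<\infty$ for $q\ge2$, and that
\begin{equation}\label{gbar}
|\bar g(z)-1|\le c\,(|z|\wedge1)\le c\,|z|^{\alpha/2},\qquad z\in\R.
\end{equation}
We also have the usual moment bounds.

\begin{lemma}\label{L:mom}
Assume A1--A4. For $q\ge2$ and $0\le s\le t\le1$,
$$\E|a_t-a_s|^q\le c(t-s),\quad \E|a_t|^q\le c,\quad \E|X^c_t-X^c_s|^q\le c(t-s)^{q/2},\quad \E|X_t-X_s|^2\le c(t-s).$$
\end{lemma}
\begin{proof}
The coefficients in \eqref{vol} are bounded. The first bound therefore follows from the Burkholder--Davis--Gundy (BDG) inequality and from Kunita's inequality \cite[Theorem 4.4.23]{App}, which states that, for predictable $H$,
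$$\E\Big|\int_s^t\!\!\int H\,d\tilde\mu\Big|^q\le c\,\E\Big(\int_s^t\!\!\int H^2\,dF\,dr\Big)^{q/2}+c\,\E\int_s^t\!\!\int|H|^q\,dF\,dr .$$
The second bound follows from the first and A3. The last two then follow from the BDG inequality and the It\^o isometry.
\end{proof}

\section{Setting and main results}\label{S:main}
Fix $\beta\in(0,\frac12)$ and a $C^\infty$ function $\varphi$ that equals $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. It need not be even or nonnegative. Let $f$ be a Borel function of polynomial growth, and define $Q_n$ by \eqref{Qn}. Sums over $i$ run from $0$ to $n-1$. We write
$$h:=\frac1n,\qquad u:=h^\beta,\qquad \theta:=hu^{-\alpha},\qquad f_i:=f(X_{t_i}),\qquad \E_i:=\E[\,\cdot\,|\F_{t_i}],$$
and note that $\sqrt h\le u\le1$ and $h\le\theta\le1$. The statistical error and the normalised bias are
$$Z_n:=\sqrt n\sum_if_i\big((\Delta X_i^c)^2-ha_{t_i}^2\big),\qquad B_n:=I_\varphi\,h\sum_if_i\,|\gamma(X_{t_i})|^\alpha,\qquad\text{where } I_\varphi:=\int_\R\varphi(w)|w|^{1-\alpha}dw .$$
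In \cite{AG} the bias is also expressed through the symmetric stable process $S$ with L\'evy measure $|z|^{-1-\alpha}dz$, as
$$\hat Q_n:=h^{\frac2\alpha-\beta(2-\alpha)}\sum_if_i\,\gamma^2(X_{t_i})\,d\big(\gamma(X_{t_i})h^{\frac1\alpha-\beta}\big),\qquad d(\zeta):=\E[S_1^2\,\varphi(\zeta S_1)].$$
The remainders in our three theorems have the order
$$\varepsilon_n:=u^{2-\alpha/2}+\theta=n^{-\beta(4-\alpha)/2}+n^{-(1-\alpha\beta)}.$$

\subsection{Main results}
The first theorem compares $Q_n$ with the realized volatility of the continuous part.

\begin{theorem}\label{T1}
Assume A1--A4. For all $\alpha\in(0,2)$ and $\beta\in(0,\frac12)$,
$$Q_n=\sum_if_i\,(\Delta X_i^c)^2+n^{-\beta(2-\alpha)}B_n+\OP(\varepsilon_n).$$
\end{theorem}

The two forms of the bias are interchangeable. The next statement gives the error bounds of \cite[Proposition 2]{AG}, without the restriction $\alpha<\frac43$ made there.

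\begin{proposition}\label{P1}
Assume A1--A4. Then $\hat Q_n=B_n+\OP(n^{-(1-\alpha\beta)})$.
\end{proposition}

The next two theorems are Theorems 2 and 3 of \cite{AG}, with an explicit remainder.

\begin{theorem}\label{T2}
Assume A1--A4. For all $\alpha\in(0,2)$ and $\beta\in(0,\frac12)$,
$$Q_n-\frac1n\sum_if_i\,a_{t_i}^2=\frac{Z_n}{\sqrt n}+n^{-\beta(2-\alpha)}\hat Q_n+\mathcal E_n,\qquad\mathcal E_n=\OP(\varepsilon_n),$$
and $Z_n$ converges $\F$-stably in law to $N\big(0,2\int_0^1a_s^4f^2(X_s)ds\big)$. In particular $\mathcal E_n=\oP(n^{-\beta(2-\alpha)})$. If $\beta>\frac1{4-\alpha}$, then also $\mathcal E_n=\oP\big((\frac1n)^{(1-\alpha\beta-\epsilon)\wedge(\frac12-\epsilon)}\big)$ for every $\epsilon>0$.
\end{theorem}

\begin{theorem}\label{T3}
Assume A1--A4 and let $f$ be $C^2$. For all $\alpha\in(0,2)$ and $\beta\in(0,\frac12)$, $\hat Q_n$ converges in probability to $B:=I_\varphi\int_0^1|\gamma(X_s)|^\alpha f(X_s)\,ds$, and
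$$Q_n-IV=\frac{Z_n}{\sqrt n}+n^{-\beta(2-\alpha)}B+\OP(\varepsilon_n).$$
In particular, \eqref{intro} holds.
\end{theorem}

We have $\varepsilon_n=o(n^{-1/2})$ when $\frac1{4-\alpha}<\beta<\frac1{2\alpha}$. Hence the remainder $\oP(n^{-1/2+\epsilon})$ of \cite[Corollary 1]{AG} improves at once, and the unbiased estimator satisfies a central limit theorem.

\begin{corollary}
Assume A1--A4, $\alpha<\frac43$, $\frac1{4-\alpha}<\beta<\frac1{2\alpha}\wedge\frac12$ and $I_\varphi=0$. Then $\sqrt n\,(Q_n-\frac1n\sum_if_ia_{t_i}^2)=Z_n+\oP(1)$. If $f$ is $C^2$, then also $\sqrt n\,(Q_n-IV)=Z_n+\oP(1)$.
\end{corollary}

Our statements differ from the printed ones in two respects.

\emph{The constant.} In \cite{AG}, $B_n$ and $B$ carry a factor $c_\alpha=\Gamma(1+\alpha)\sin(\frac{\pi\alpha}2)/(2\pi)$. It comes from a tail expansion for a stable law that is normalised differently from the one required by A4 and constructed in \cite[Section 7]{AG}. The correct factor is $\bar g(0)$, which is $1$ under A4; this agrees with the leading term of \cite[Proposition 1]{BFH}. If one assumes $\bar g(0)=c_\alpha$ instead, and scales $S$ accordingly, the printed formulas follow from ours by writing $\gamma z=(c_\alpha^{1/\alpha}\gamma)(c_\alpha^{-1/\alpha}z)$.

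\emph{The weight.} The statements of \cite{AG} mention only the growth of $f$, but the proof of Theorem 3 there uses a second order Taylor expansion of $f$. We have made this hypothesis explicit, and we need no growth condition on $f'$ or $f''$. Theorems \ref{T1} and \ref{T2} require no regularity of $f$.

\section{Preliminary results}\label{S:prelim}
In this section $a$, $b$ and $\kappa$ are any \emph{bounded} c\`adl\`ag adapted processes such that
\begin{equation}\label{kappa}
\E\big[(|\kappa_t|^\alpha-|\kappa_s|^\alpha)^2\,\big|\,\F_s\big]\le c(t-s),\qquad0\le s\le t\le1 .
\end{equation}
After localisation, $\kappa$ will be $\gamma(X)$. Fix $i$ and set, for $s\in[t_i,t_{i+1}]$,
$$C_s:=\int_{t_i}^sb_v\,dv+\int_{t_i}^sa_v\,dW_v,\qquad J_s:=\int_{t_i}^s\!\int_\R\kappa_{v-}\,z\,\tilde\mu(dv,dz),\qquad Y_s:=C_s+J_s .$$
Since the coefficients are bounded, we have, for every $q>0$,
\begin{equation}\label{basic}
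|\E_iY_s|=|\E_iC_s|\le ch,\qquad\E_iY_s^2\le ch,\qquad\E_i|C_s|^q\le ch^{q/2}.
\end{equation}
Let $C_b^\infty$ be the space of smooth functions that are bounded together with all their derivatives. The errors due to truncation will all be bounded in terms of
$$r_s:=\big(|J_s/u|\wedge1\big)+|C_s/u|^p,\qquad p:=\frac2{1-2\beta}>2 .$$

\begin{lemma}\label{L:r}
We have $\E_ir_s^q\le c\theta$ for every $q\ge2$, and $1_{\{|Y_s|>u\}}\le c\,r_s^2$. If $G\in C_b^\infty$ agrees on $[-1,1]$ with a polynomial $P$ of degree at most $2$, then $|G(Y_s/u)-P(C_s/u)|\le c\,r_s$.
\end{lemma}
\begin{proof}
We use the standard separation of small and large jumps. The conditional probability that $\mu$ charges $(t_i,t_{i+1}]\times\{|z|>u\}$ is at most $hF(|z|>u)\le c\theta$. Outside this event $J_s=\int_{t_i}^s\int_{|z|\le u}\kappa_{v-}z\,\tilde\mu(dv,dz)$, because $F$ is symmetric. This integral has conditional second moment at most $chu^{2-\alpha}=cu^2\theta$. Hence $\E_i[(J_s/u)^2\wedge1]\le c\theta$. Moreover $\E_i|C_s/u|^{pq}\le c(h/u^2)^{pq/2}=ch^q\le c\theta$. This proves the first claim.

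If $|Y_s|>u$, then $|J_s|$ or $|C_s|$ exceeds $u/2$, so $r_s\ge2^{-p}$. Finally, $|G(x+y)-G(x)|\le c(|y|\wedge1)$ and $|G(x)-P(x)|\le cx^21_{\{|x|>1\}}\le c|x|^p$. Take $x=C_s/u$ and $y=J_s/u$.
\end{proof}

For $G\in C_b^\infty$, define
$$\delta_wG(x):=\frac{G(x+w)+G(x-w)}2-G(x),\qquad\A G(x):=\int_\R\delta_wG(x)\,\frac{dw}{|w|^{1+\alpha}} .$$
The operator $\A$ is the generator of $S$. The bound $|\delta_wG|\le c(w^2\wedge1)$ holds for $G$ and for each of its derivatives, so $\A$ maps $C_b^\infty$ into itself. For $\psi(x)=x^2\varphi(x)$ we have
\begin{equation}\label{Apsi}
\A\psi(0)=\int_\R\psi(w)\,|w|^{-1-\alpha}dw=I_\varphi .
\end{equation}
By the symmetry of $F$, the jumps contribute to the drift of $G(Y_s/u)$ in It\^o's formula the term
$$\Lambda_sG:=\int_\R\delta_{\kappa_sz/u}G(Y_s/u)\,F(dz).$$

\begin{lemma}\label{L:gen}
For $G\in C_b^\infty$ we have $\Lambda_sG=u^{-\alpha}|\kappa_{t_i}|^\alpha\A G(Y_s/u)+\rho_s$, where $\E_i\rho_s^2\le cu^{-\alpha}$.
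\end{lemma}
\begin{proof}
If $\bar g$ is replaced by $1$, a change of variable turns $\Lambda_sG$ into $u^{-\alpha}|\kappa_s|^\alpha\A G(Y_s/u)$. By \eqref{gbar}, this replacement costs at most
$$c\int_\R\Big(\frac{z^2}{u^2}\wedge1\Big)|z|^{-1-\alpha/2}dz=cu^{-\alpha/2}.$$
By \eqref{kappa}, replacing $\kappa_s$ by $\kappa_{t_i}$ then creates an error whose conditional second moment is at most $cu^{-2\alpha}h\le cu^{-\alpha}$.
\end{proof}

The expansion rests on the following estimate.

\begin{proposition}\label{P:key}
The variable $\xi_i:=u^2\psi(Y_{t_{i+1}}/u)-C_{t_{i+1}}^2$ satisfies
$$\E_i\xi_i^2\le ch\,\varepsilon_n^2,\qquad\big|\E_i\xi_i-hu^{2-\alpha}I_\varphi|\kappa_{t_i}|^\alpha\big|\le ch\,\varepsilon_n .$$
\end{proposition}
\begin{proof}
Lemma \ref{L:r} gives $|\xi_i|\le cu^2r_{t_{i+1}}$, so $\E_i\xi_i^2\le cu^4\theta=chu^{4-\alpha}\le ch\varepsilon_n^2$.

Apply It\^o's formula to $u^2\psi(Y_s/u)-C_s^2$. The stochastic integrals are square integrable martingales, so
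$$\E_i\xi_i=\int_{t_i}^{t_{i+1}}\E_i\Big[u\,b_s\big(\psi'(Y_s/u)-2C_s/u\big)+\frac{a_s^2}2\big(\psi''(Y_s/u)-2\big)+u^2\Lambda_s\psi\Big]ds .$$
By Lemma \ref{L:r}, the first term in the bracket is bounded by $cur_s$. Its conditional mean is thus bounded by $cu\sqrt\theta=c\sqrt h\,u^{1-\alpha/2}\le cu^{2-\alpha/2}$. The second term vanishes unless $|Y_s|>u$, so it is bounded by $cr_s^2$, and its conditional mean by $c\theta$. By Lemma \ref{L:gen}, the conditional mean of the third term is within $cu^{2-\alpha/2}$ of $u^{2-\alpha}|\kappa_{t_i}|^\alpha\,\E_i\A\psi(Y_s/u)$. Finally, Taylor's formula for $\A\psi$, together with \eqref{Apsi} and \eqref{basic}, gives
\[
u^{2-\alpha}\big|\E_i\A\psi(Y_s/u)-I_\varphi\big|\le cu^{2-\alpha}\Big(\frac{|\E_iY_s|}u+\frac{\E_iY_s^2}{u^2}\Big)\le c\theta .\qedhere
\]
\end{proof}

\section{Proof of main results}\label{S:proof}
Multiplying $f$ by a smooth compactly supported function equal to $1$ on $[-M,M]$ changes nothing on the event $\{\sup_{t\le1}|X_t|\le M\}$, whose probability tends to $1$ as $M\to\infty$. We may therefore assume that $f$ is bounded and has compact support. If the variables $\eta_i$ are $\F_{t_{i+1}}$-measurable, the orthogonality of martingale increments then gives
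\begin{equation}\label{sum}
\E\Big|\sum_if_i\,(\eta_i-\E_i\eta_i)\Big|\le c\Big(\sum_i\E\eta_i^2\Big)^{1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
\begin{proof}
Let $\tau:=\inf\{t:|a_t|>M\}$. Define $X'$ by the right hand side of \eqref{model}, with $a$ replaced by $a1_{[0,\tau)}$ and $\gamma(X_{s-})$ by $\kappa_{s-}$, where $\kappa_s:=\gamma(X_{s\wedge\tau})$. Then $X'$ has bounded coefficients and equals $X$ on $[0,\tau]$. Consequently $\E[(X_{t\wedge\tau}-X_{s\wedge\tau})^2|\F_s]\le c(t-s)$, and \eqref{kappa} holds because $|\gamma|^\alpha$ is Lipschitz. Proposition \ref{P:key}, applied to the coefficients of $X'$, and \eqref{sum} yield
$$\E\Big|\sum_if_i\big(\xi_i-hu^{2-\alpha}I_\varphi|\kappa_{t_i}|^\alpha\big)\Big|\le c\,\varepsilon_n,$$
where $c$ depends on $M$. On $\{\tau>1\}$ this sum equals $Q_n-\sum_if_i(\Delta X_i^c)^2-u^{2-\alpha}B_n$. Since $\mathbb P(\tau>1)\to1$ as $M\to\infty$, the theorem follows.
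\end{proof}

\subsection{Proof of Proposition \ref{P1}}
\begin{proof}
Let $m(t):=\E\psi(S_t)$. Dynkin's formula gives $m'(t)=\E\A\psi(S_t)$ and $m''(t)=\E\A^2\psi(S_t)$, so $|m(t)-tI_\varphi|\le ct^2$ by \eqref{Apsi}. As $\zeta S_1$ has the law of $S_{|\zeta|^\alpha}$, we have $\zeta^2d(\zeta)=m(|\zeta|^\alpha)$. Taking $\zeta=\gamma(X_{t_i})h^{1/\alpha}/u$ and using $u^\alpha\theta=h$, we obtain
\[
\hat Q_n=u^\alpha\sum_if_i\,m\big(|\gamma(X_{t_i})|^\alpha\theta\big)=B_n+O(\theta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\begin{proof}
The expansion with $\mathcal E_n=\OP(\varepsilon_n)$ follows from Theorem \ref{T1}, Proposition \ref{P1} and the definition of $Z_n$. The other two bounds on $\mathcal E_n$ hold because $\varepsilon_n/u^{2-\alpha}=u^{\alpha/2}+h^{1-2\beta}\to0$, and because $u^{2-\alpha/2}\le\sqrt h$ when $\beta>\frac1{4-\alpha}$.

It remains to prove the convergence of $Z_n$, which is the classical central limit theorem for the realized volatility of $X^c$, with weights. We recall the argument. Write
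$$Z_n=\sum_iU_i+\sqrt n\sum_if_ie_i,\qquad U_i:=\sqrt n\,f_i\,a_{t_i}^2\big((\Delta W_i)^2-h\big),\qquad e_i:=(\Delta X_i^c)^2-a_{t_i}^2(\Delta W_i)^2 .$$
By Lemma \ref{L:mom} and the BDG inequality, $\|\Delta X_i^c-a_{t_i}\Delta W_i\|_4\le ch^{3/4}$ and $\|\Delta X_i^c+a_{t_i}\Delta W_i\|_4\le ch^{1/2}$. Hence $\E e_i^2\le ch^{5/2}$. With $C_s=X_s^c-X_{t_i}^c$, It\^o's formula gives
$$\E_ie_i=\int_{t_i}^{t_{i+1}}\Big(2a_{t_i}\E_i[a_s-a_{t_i}]+\E_i(a_s-a_{t_i})^2+2\E_i[b_sC_s]\Big)ds .$$
The first two terms of the integrand are $O(h)$ in $L^1$. Writing $b_s=b_{t_i}+(b_s-b_{t_i})$, we also get
\begin{equation}\label{drift}
\E\big|\E_i[b_sC_s]\big|\le ch+c\sqrt h\,\|b_s-b_{t_i}\|_2 .
\end{equation}
By \eqref{sum}, therefore,
$$\sqrt n\,\E\Big|\sum_if_ie_i\Big|\le ch^{1/4}+c\Big(\E\int_0^1(b_s-b_{\lfloor ns\rfloor/n})^2ds\Big)^{1/2},$$
which tends to $0$ because $b$ is bounded and c\`adl\`ag.

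We now use Jacod's theorem \cite[Theorem 2.2.15]{JP}, in the following form. Let the $U_i$ be $\F_{t_{i+1}}$-measurable and square integrable, with $\E_iU_i=0$. Suppose that $\E_i[U_i\Delta N_i]=0$ for $N=W$ and for every bounded martingale $N$ orthogonal to $W$. Suppose also that, for an adapted process $v$,
$$\sum_i\E_iU_i^4\xrightarrow{\mathbb P}0,\qquad\sum_{i<\lfloor nt\rfloor}\E_iU_i^2\xrightarrow{\mathbb P}\int_0^tv_s\,ds\quad\text{for all }t\in[0,1].$$
Then $\sum_iU_i$ converges $\F$-stably in law to $N(0,\int_0^1v_sds)$.

In our case $\E_iU_i=0$, and $\E_i[U_i\Delta W_i]=0$ by parity. For $N$ orthogonal to $W$ we have $\E_i[U_i\Delta N_i]=0$, since $(\Delta W_i)^2-h=2\int_{t_i}^{t_{i+1}}(W_s-W_{t_i})dW_s$. Moreover $\E U_i^4\le ch^2$ and $\E_iU_i^2=2hf_i^2a_{t_i}^4$. So we only need
\begin{equation}\label{riemann}
h\sum_{i<\lfloor nt\rfloor}f^2(X_{t_i})\,a_{t_i}^4\xrightarrow{\mathbb P}\int_0^tf^2(X_s)\,a_s^4\,ds .
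\end{equation}
For continuous $f$ this is the convergence of the Riemann sums of a c\`adl\`ag path. Borel $f$ is treated in Appendix \ref{A:borel}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\begin{proof}
The function $f|\gamma|^\alpha$ is Lipschitz, so $\E|B_n-B|\le c\sqrt h$ by Lemma \ref{L:mom}. With Proposition \ref{P1} this gives $\hat Q_n\to B$ in probability. As $\sqrt h\le u^{\alpha/2}$, it also gives $u^{2-\alpha}(B_n-B)=\OP(\varepsilon_n)$.

The process $V:=a^2f(X)$ is a semimartingale. Integrating by parts on each interval,
\begin{equation}\label{parts}
IV-h\sum_iV_{t_i}=\sum_i\int_{t_i}^{t_{i+1}}(V_s-V_{t_i})\,ds=h\int_0^1(\lceil ns\rceil-ns)\,dV_s=\OP(h),
\end{equation}
because the integrals of uniformly bounded predictable processes against a fixed semimartingale are bounded in probability. Since $h\le\varepsilon_n$, the expansion follows from Theorem \ref{T1}.
\end{proof}

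\appendix
\section{Appendix}
As in Section \ref{S:proof}, we assume that $f$ is bounded and has compact support.

\subsection{Proof of (\ref{riemann}) for a Borel weight}\label{A:borel}
We use the one-step Euler argument of Fournier and Printems \cite{FP}. Fix $t_*\in(0,1)$, $t\in[t_*,1]$ and $\lambda\in\R$ such that $\ell:=|\lambda|^{-5/3}\le t_*$. Put $s:=t-\ell$ and
$$\bar X:=X_s+a_s(W_t-W_s)+\gamma(X_s)\int_s^t\!\int_\R z\,\tilde\mu(dv,dz).$$
By Lemma \ref{L:mom} and the It\^o isometry, $\|X_t-\bar X\|_2\le c\ell$ and $\E|a_t^4-a_s^4|\le c\sqrt\ell$. Given $\F_s$, the Brownian and Poisson terms of $\bar X$ are independent, so
$$\big|\E[a_s^4e^{\mathrm i\lambda\bar X}]\big|\le\E\big[a_s^4e^{-\lambda^2a_s^2\ell/2}\big]\le c(\lambda^2\ell)^{-2}.$$
It follows that
$$\big|\E[a_t^4e^{\mathrm i\lambda X_t}]\big|\le c\big(\sqrt\ell+|\lambda|\ell+(\lambda^2\ell)^{-2}\big)\le c|\lambda|^{-2/3}.$$
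For the remaining values of $\lambda$ the left hand side is bounded. By Plancherel's theorem, the measure $\E[a_t^4;X_t\in dx]$ has a density that is bounded in $L^2(\R)$, uniformly in $t\in[t_*,1]$.

Let $G$ be continuous with compact support and $|G|\le\sup f^2$. Replacing $f^2$ by $G$ changes each side of \eqref{riemann}, in $L^1(\mathbb P)$, by at most $c(t_*+h)+c_{t_*}\|f^2-G\|_{L^2(\R)}$. The convergence \eqref{riemann} holds with $G$ in place of $f^2$. We conclude by letting $n\to\infty$, then $G\to f^2$ in $L^2(\R)$, and then $t_*\to0$.\qed

\subsection{The intermediate decomposition of Amorino and Gloter}
Nothing above depends on this subsection. Theorem 1 of \cite{AG} states that, with $\Delta X_i^J:=\Delta X_i-\Delta X_i^c$,
$$\mathcal E_n':=Q_n-\sum_if_i(\Delta X_i^c)^2-\sum_if_i(\Delta X_i^J)^2\varphi(\Delta X_i/u)$$
is both $\oP(u^{2-\alpha})$ and $\oP(h^{-\epsilon}(\theta+\sqrt h))$, for every $\beta\in(0,\frac12)$ and $\epsilon>0$. Since $u\sqrt\theta\le\sqrt h\wedge u^{2-\alpha/2}$, both assertions follow from
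\begin{equation}\label{inter}
\mathcal E_n'=\OP\big(h^{-\epsilon}(\theta+u\sqrt\theta)\big)\qquad\text{for every }\epsilon>0 .
\end{equation}

To prove \eqref{inter}, localise as in the proof of Theorem \ref{T1} and use the notation of Section \ref{S:prelim}. Let $\chi(x):=x\varphi(x)$ and $D_s:=u\chi(Y_s/u)-C_s$. Then $\mathcal E_n'=\sum_if_i\eta_i$, where $\eta_i$ is the value at $t_{i+1}$ of $2CD+C^2(1-\varphi(Y/u))$. Lemma \ref{L:r}, H\"older's inequality and $\theta\ge h$ give
$$|D_s|\le cur_s,\qquad\E_i\big[|C_s|^kr_s^2\big]\le ch^{k/2-\epsilon}\theta\quad(k\ge0).$$
Hence $\E_i\eta_i^2\le ch^{1-\epsilon}u^2\theta$, and the conditional mean of the second term of $\eta_i$ is bounded by $ch^{1-\epsilon}\theta$. By It\^o's formula, the drift of $CD$ is
$$b_sD_s+(a_s^2+b_sC_s)\big(\chi'(Y_s/u)-1\big)+\frac{a_s^2C_s}{2u}\chi''(Y_s/u)+uC_s\Lambda_s\chi .$$
The conditional mean of the first term is bounded by $cu\sqrt\theta$. The next two terms vanish unless $|Y_s|>u$, so their conditional means are bounded by $ch^{-\epsilon}\theta$. For the last one, Lemma \ref{L:gen}, the Lipschitz property of $\A\chi$ and \eqref{basic} give
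$$\big|\E_i[uC_s\Lambda_s\chi]\big|\le cu\sqrt\theta+cu^{1-\alpha}\big(|\E_iC_s|+\E_i|C_sY_s|/u\big)\le c(u\sqrt\theta+\theta).$$
Thus $|\E_i\eta_i|\le ch^{1-\epsilon}(\theta+u\sqrt\theta)$, and \eqref{sum} proves \eqref{inter}.

The second form of that theorem has $\int_{t_i}^{t_{i+1}}a_sdW_s$ in place of $\Delta X_i^c$. Here we read A2, as the proofs of \cite{AG} do, with $\sup_{s\le1}\E K_s<\infty$. The variable $\eta_i':=(\Delta X_i^c)^2-(\int_{t_i}^{t_{i+1}}a_sdW_s)^2$ satisfies $\E(\eta_i')^2\le ch^3$ and $\E_i\eta_i'=2\int_{t_i}^{t_{i+1}}\E_i[b_sC_s]ds$. By \eqref{drift} and \eqref{sum}, $\sum_if_i\eta_i'=\OP(h)$, so the second form holds too. Finally, $\sum_if_i\int_{t_i}^{t_{i+1}}(a_s^2-a_{t_i}^2)ds=\OP(h)$ by the argument used for \eqref{parts}. Theorems \ref{T2} and \ref{T3} therefore remain true if $Z_n$ is replaced by the sequence used in the proofs of \cite{AG}, namely $\sqrt n\sum_if_i\big((\int_{t_i}^{t_{i+1}}a_sdW_s)^2-\int_{t_i}^{t_{i+1}}a_s^2ds\big)$.

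\end{document}
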